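\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Rc}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Npt}{N_{\mathrm{pt}}}
\newcommand{\Nhyp}{N_{\mathrm{hyp}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp tolerance bounds for Tverberg partitions of points and hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be the number of points in $\rr^d$ needed to guarantee a Tverberg partition into $r$ parts that survives the deletion of any $t$ points. We prove that $N=rt+\Theta_d(r\,t^{1/2-1/(2d)})$, with constants independent of $r$, and we determine $N-rt$ in all three parameters up to polylogarithmic factors.

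For regression hulls of hyperplanes, we show that the error term does not grow with $t$: the corresponding number is $rt+\Theta_d(r)$. If $d\ge2$, $r\ge3$, and $t$ is sufficiently large, it is exactly $r(t+3)-4$. These results improve both main theorems of a recent paper of Lopez and Sober\'on.
\end{abstract}

\maketitle

\section{Introduction}

Every large set of points in Euclidean space can be split into many parts with overlapping convex hulls. Tverberg's theorem gives the precise threshold: \textit{any $(r-1)(d+1)+1$ points in $\rr^d$ have a partition into $r$ parts whose convex hulls share a point} \cite{Tve66}.

A partition $X=X_1\sqcup\dots\sqcup X_r$ has \emph{tolerance} $t$ if $\bigcap_j\conv(X_j\setminus C)\ne\emptyset$ whenever $|C|\le t$. Let $\Npt(t,d,r)$ be the least $N$ such that all sets of $N$ points in $\rr^d$ have such a partition. The study of this number goes back to Larman \cite{Lar72}. Mulzer and Stein proved that $\Npt(t,1,r)=r(t+2)-1$ \cite{MS14}, and Sober\'on proved that $\Npt(t,d,r)\ge rt+rd/2$ \cite{Sob15}. Garc\'ia-Col\'in, Raggi, and Rold\'an-Pensado showed that the excess $\Npt(t,d,r)-rt$ is $o(t)$ for fixed $d$ and $r$ \cite{GRR17}. With random partitions, Sober\'on bounded the excess by both $\tilde O(r^2\sqrt{td}+r^3d)$ and $\tilde O(rd\sqrt{rt}+r^2d^2)$, where the tilde hides powers of $\log(tdr)$ \cite{Sob18}.

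Recently, Lopez and Sober\'on related the problem to discrepancy theory and proved that the excess is $\Theta_{d,r}(t^{1/2-1/(2d)})$ \cite{LS26}. This leaves open the roles of $r$ and $d$. For large $t$, their argument gives an upper bound that grows like $r^{5/2-1/(2d)}$ and a lower bound that does not grow with $r$. Our first theorem closes the gap in $r$, and closes the gap in $d$ up to logarithms.

\begin{theorem}\label{thm:points}
There are absolute constants $c,K>0$ with the following property. For all integers $t\ge1$ and $d,r\ge2$, if $L=\min\{d,\log(tdr)\}$, then
\[
cL^{-3/4}\ \le\ \frac{\Npt(t,d,r)-rt}{r\left(d+\sqrt d\;t^{1/2-1/(2d)}\right)}\ \le\ KL^4 .
\]
In particular, $\Npt(t,d,r)=rt+\Theta_d\left(r\,t^{1/2-1/(2d)}\right)$ uniformly in $r$ and $t$.
\end{theorem}

The same question can be asked for hyperplanes, in the setting of regression depth \cite{RH99}. The \emph{regression hull} $D(Y)$ of a family $Y$ of hyperplanes consists of the points $q$ such that each closed ray from $q$ meets, or is parallel to, some member of $Y$. Define $\Nhyp(t,d,r)$ like $\Npt(t,d,r)$, with hyperplanes in place of points and $D$ in place of $\conv$. Schnider and Sober\'on proved the analogue of Tverberg's theorem \cite{SS23}, and Lopez and Sober\'on \cite{LS26} proved that
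\[
\Nhyp(t,d,r)=rt+O_{d,r}\left(t^{1/2-1/(2d)}\sqrt{\log(t+1)}\right).
\]
This suggests that hyperplanes behave like points. We show that they do not. The excess is bounded as $t$ grows, and its eventual value is the same in all dimensions $d\ge2$.

\begin{theorem}\label{thm:hyperplanes}
Let $t\ge1$ and $d,r\ge2$ be integers.
\begin{enumerate}
\item[(a)] We have $\Nhyp(t,d,r)=rt+\Theta_d(r)$, and $\Nhyp(t,d,2)=2t+3$.
\item[(b)] If $r\ge3$ and $t\ge t_0(d,r)$, then
\[
\Nhyp(t,d,r)=r(t+3)-4 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Neither theorem assumes general position. We do not know whether the powers of $L$ in Theorem~\ref{thm:points} can be removed. The upper constant in Theorem~\ref{thm:hyperplanes}(a) and the threshold $t_0(d,r)$ come from Ramsey's theorem and are very large.
\end{remark}

We use two ideas from \cite{LS26}: the passage from discrepancy to tolerance, and a lift of hyperplanes to points. For points in high dimension, the additional step is to compress the witnesses of an empty intersection, using the hashing technique of Charikar, Chen, and Farach-Colton \cite{CCF04}. For hyperplanes, we show that the only economical way to destroy a suitable partition is to concentrate on one part, and that the remaining problem is essentially one-dimensional. This relies on alternating configurations found by Ramsey's theorem, which were used for points in \cite{GRR17}.

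\section{Notation and discrepancy estimates}

We write $\alpha_d=1/2-1/(2d)$. Logarithms are natural, and implied constants are absolute unless they carry subscripts. We identify partitions into $r$ parts with colorings by $[r]=\{1,\dots,r\}$. A set is \emph{rainbow} if its elements have different colors. A set $C$ \emph{breaks} a partition if the hulls (convex or regression, as appropriate) of the sets $X_j\setminus C$ have no common point. Adding elements to the parts of a partition never reduces its tolerance.

\subsection{Two colors}

A range space is a finite set $X$ with a family $\Rc$ of subsets, called ranges. Its VC dimension is the largest size of a set $Y\subseteq X$ such that $\{R\cap Y:R\in\Rc\}=2^Y$. For $X\subset\rr^d$, let $\Rc_{\mathrm{hs}}(X)$ be the family cut out by closed halfspaces. After a perturbation, each of these ranges is given by $x_d\ge f(x_1,\dots,x_{d-1})$ or by $x_d\le f(x_1,\dots,x_{d-1})$ with $f$ affine. Thus $\Rc_{\mathrm{hs}}(X)$ is the union of two families of VC dimension at most $d$.

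We need Matou\v sek's discrepancy bound \cite{Mat95} with an explicit dependence on the dimension. It follows from his chaining argument and the next two results.

\begin{theorem}[Haussler 1995 \cite{Hau95}]\label{thm:haussler}
Let $0<\eps\le1$. If $(X,\Rc)$ has VC dimension at most $s$ and any two ranges differ in at least $\eps|X|$ elements, then $|\Rc|\le e(s+1)(2e/\eps)^s$.
\end{theorem}

\begin{theorem}[Lovett, Meka 2015 \cite{LM15}]\label{thm:LM}
Let $y\in[-1,1]^n$, and let finitely many vectors $z\in\rr^n$ be given, with numbers $\lambda_z\ge0$ such that $\sum_z\exp(-\lambda_z^2/16)\le n/16$. There is $y'\in[-1,1]^n$ with at least $n/2$ coordinates equal to $\pm1$ such that $|\langle z,y'-y\rangle|\le\lambda_z\|z\|$ for every $z$.
\end{theorem}

In \cite{LM15} the coordinates are arbitrarily close to $\pm1$. The form above follows by compactness.

\begin{lemma}\label{lem:two}
Let $s\ge2$ and $|X|=n$, and let $\Rc$ be the union of at most four families of VC dimension at most $s$. There is $\chi:X\to\{-1,1\}$ with $|\sum_{x\in R}\chi(x)|=O(\sqrt s\,n^{\alpha_s})$ for all $R\in\Rc$.
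\end{lemma}

\begin{proof}
For $0\le i\le\lceil\log_2n\rceil$, let $\Rc_i$ be a maximal subfamily whose members pairwise differ in at least $2^{-i}n$ elements. The last of these is $\Rc$. By Theorem~\ref{thm:haussler}, $|\Rc_i|\le(A2^i)^s$ for an absolute constant $A\ge2$. The vectors of level $0$ are the indicators of the members of $\Rc_0$. For $i\ge1$, each $R\in\Rc_i$ gives a vector of level $i$, namely its indicator minus that of a nearest member of $\Rc_{i-1}$. Vectors of level $i$ satisfy $\|z\|^2\le2^{1-i}n$, and the indicator of any range is a sum of one vector from each level.

Let $i_0\ge0$ be least with $(A2^{i_0})^s>n/64$. Then $(A2^{i_0})^s\le A^sn$ and $2^{-i_0}=O(n^{-1/s})$. Put $\lambda_z=0$ for the at most $n/32$ vectors of level below $i_0$. Put $\lambda_z=K\sqrt{s(j+1)}$ for the at most $A^s2^{js}n$ vectors of level $i_0+j$. For a large absolute constant $K$, Theorem~\ref{thm:LM} applies. It changes the sum over each range by at most
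\[
\sum_{j\ge0}K\sqrt{s(j+1)2^{1-i_0-j}n}=O(\sqrt s\,n^{\alpha_s}).
\]
Start with $y=0$ and repeat the argument on the coordinates that are not yet $\pm1$. Their number is at least halved each time and $\alpha_s\ge1/4$, so the errors are bounded by a geometric series.
\end{proof}

\subsection{Many colors}

The \emph{discrepancy} of a partition $X_1\sqcup\dots\sqcup X_r$ for $\Rc$ is the maximum of $\bigl||X_j\cap R|-|R|/r\bigr|$ over $j\in[r]$ and $R\in\Rc$. The next lemma combines the rounding method of Lov\'asz, Spencer, and Vesztergombi \cite{LSV86} with the recursion of Doerr and Srivastav \cite{DS03}. We include the proof because we need prescribed blocks to be rainbow.

\begin{lemma}\label{lem:rainbow}
Let $s\ge2$, and let $\Rc$ be the union of at most two families of VC dimension at most $s$ on $X$. Suppose $X$ is divided into $m$ blocks of size at most $r$. There is an $r$-coloring with discrepancy $O(\sqrt s\,m^{\alpha_s})$ in which every block is rainbow.
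\end{lemma}

\begin{proof}
Fill each block to size $r$ with new elements that lie in no range. Suppose $Z$ has exactly $\rho\ge2$ elements from each block, and let $\rho'=\lfloor\rho/2\rfloor$. We claim that some $Z'\subset Z$ has exactly $\rho'$ elements from each block and satisfies
\[
|Z'\cap R|=\frac{\rho'}{\rho}|Z\cap R|+O\left(\sqrt s\,(\rho m)^{\alpha_s}\right)\qquad\text{for all }R\in\Rc .
\]
Choose dyadic rational weights in $[0,1]$ on $Z$, with sum $\rho'$ in each block, at $\ell_1$-distance at most $1$ from the constant $\rho'/\rho$. Suppose all weights are multiples of $2^{-b}$, where $b\ge1$. Each block has an even number of odd multiples, so we can arrange these in pairs $(x_i,y_i)$ within blocks. Apply Lemma~\ref{lem:two} to the sets $\{i:x_i\in R\}$ and $\{i:y_i\in R\}$. Add $\chi(i)2^{-b}$ to the weight of $x_i$ and subtract it from that of $y_i$. This preserves the block sums, makes all weights multiples of $2^{1-b}$ in $[0,1]$, and changes the weight of each range by $O(2^{-b}\sqrt s\,(\rho m)^{\alpha_s})$. Repeating until the weights are integers proves the claim.

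Starting with $Z=X$, split $Z$ into $Z'$ and $Z\setminus Z'$ and recurse until $\rho=1$. At each step $|Z\cap R|/\rho$ changes by $O(\sqrt s\,m^{\alpha_s}\rho^{-1/2})$, and $\rho$ is multiplied by at most $2/3$. The total change along any branch is $O(\sqrt s\,m^{\alpha_s})$.
\end{proof}

\section{Tolerant partitions of points}

A \emph{zero-sum system} is a family $(f_j)_{j\in J}$ of affine functions on $\rr^d$ with $J\subseteq[r]$, $1\le|J|\le d+1$, and $\sum_jf_j=0$. The following lemma is \cite[Lemma 1]{LS26} combined with Helly's theorem, which is used in the same way in \cite{Sob18}.

\begin{lemma}\label{lem:helly}
Suppose $C$ breaks a partition $X_1\sqcup\dots\sqcup X_r$ of $X\subset\rr^d$. There is a zero-sum system such that $C\supseteq\{x\in X_j:f_j(x)\ge0\}$ for all $j\in J$. If the partition has discrepancy at most $\Delta$ for $\Rc_{\mathrm{hs}}(X)$, then $|C|\ge|X|/r-(d+1)\Delta$.
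\end{lemma}

\begin{proof}
Let $K_j=\conv(X_j\setminus C)$. If some $K_j$ is empty, take $J=\{j\}$ and $f_j=0$. Otherwise, Helly's theorem gives $J$ with $|J|\le d+1$ and $\bigcap_{j\in J}K_j=\emptyset$. Separating $\prod_{j\in J}K_j$ from the diagonal of $(\rr^d)^J$ gives linear functions $u_j$ with $\sum_ju_j=0$ and $\sum_j\max_{K_j}u_j<0$. Adding suitable constants with sum zero gives functions $f_j$ that are negative on $K_j$.

The ranges $R_j=\{x\in X:f_j(x)\ge0\}$ cover $X$. Hence
$|C|\ge\sum_{j\in J}|X_j\cap R_j|\ge|X|/r-(d+1)\Delta$.
\end{proof}

In high dimension we cannot afford the factor $d+1$. Nor can we take a union bound over all zero-sum systems, since they may have about $d^2$ parameters. We show that about $d$ parameters suffice for each color that we record at a point.

\begin{lemma}\label{lem:sketch}
Let $d,r\ge2$, let $X$ be a set of $n=rm$ points in $\rr^d$, and let $\lambda=\log(dn)$. There is an $r$-coloring of $X$ such that every set that breaks it has at least $m-O(\lambda^2\sqrt{dm})$ points.
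\end{lemma}

\begin{proof}
A \emph{scale} is a number $s\in\{1,2,4,\dots\}$ with $s\le d+1$. Let $\sigma=O(\lambda)$ be the number of scales. Fix a zero-sum system and put $F(x)=\sum_j|f_j(x)|$. Call $(x,j)\in X\times J$ \emph{$s$-heavy} if $f_j(x)\ge F(x)/(2\sigma s)$.

For every $x$ there is a scale $s$ such that $x$ is in at least $s$ pairs that are $s$-heavy. This is clear if $F(x)=0$. Otherwise, list the values $f_j(x)$ as $z_1\ge z_2\ge\cdots$. The positive values add up to $F(x)/2$, so $F(x)/2\le\sum_ss\max\{z_s,0\}$, where the sum is over scales $s\le|J|$. One of these terms is at least $F(x)/(2\sigma)$.

For each scale $s$ we now construct a set $\Sigma_s$ with a short description such that
\begin{equation}\label{eq:sandwich}
\{s\text{-heavy pairs}\}\subseteq\Sigma_s\subseteq\{(x,j):f_j(x)\ge0\}.
\end{equation}
Choose $h:J\to[8\sigma s]$ and $\epsilon:J\to\{-1,1\}$ uniformly and independently. Put $g_b=\sum_{h(i)=b}\epsilon_if_i$, and say that $(x,j)$ \emph{passes} if $\epsilon_jg_{h(j)}(x)\ge0$. We have $\epsilon_jg_{h(j)}(x)=f_j(x)+\xi$, where $\xi$ is symmetric and $\mathbb E|\xi|\le F(x)/(8\sigma s)$. By symmetry, a pair with $f_j(x)<0$ passes with probability at most $1/2$. By Markov's inequality, an $s$-heavy pair passes with probability at least $3/4$. Repeat the experiment $T=\lceil32\log(2n(d+1))\rceil$ times, and let $\Sigma_s$ consist of the pairs that pass at least $5T/8$ times. By Hoeffding's inequality, each pair violates \eqref{eq:sandwich} with probability at most $e^{-T/32}$. We can therefore fix an outcome for which \eqref{eq:sandwich} holds.

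The set $\Sigma_s$ is determined by $J$, the $T$ choices of $(h,\epsilon)$, and the sign patterns on $X$ of $8\sigma sT$ affine functions. There are at most $r^{d+1}$ choices for $J$, at most $(16\sigma s)^{d+1}$ for each $(h,\epsilon)$, and at most $(n+1)^{2(d+1)}$ for each sign pattern. Thus, over all zero-sum systems, $\Sigma_s$ takes at most $\exp(O(sd\lambda^3))$ values.

Assign each $x$ to the least scale $s$ for which $\Sigma_s$ contains at least $s$ pairs $(x,j)$. Let $\Sigma_s'$ contain, for each $x$ assigned to $s$, the $s$ such pairs with smallest $j$. Write $rm_s$ for the number of points assigned to $s$, so that $\sum_sm_s=m$. Since $\Sigma'_s$ is determined by $\Sigma_1,\Sigma_2,\Sigma_4,\dots,\Sigma_s$, it takes at most $e^{s\Lambda}$ values, where $1\le\Lambda=O(d\lambda^3)$.

Finally, choose $\chi:X\to[r]$ uniformly at random. The number $W_s$ of points with $(x,\chi(x))\in\Sigma_s'$ is binomial with mean $sm_s$. Chernoff's bound gives
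\[
\mathbb P\left(W_s<sm_s-2s\sqrt{m_s\Lambda}\right)\le e^{-2s\Lambda}.
\]
Since $\sum_se^{-s\Lambda}<1$, some coloring avoids these events for all scales and all possible sets $\Sigma_s'$. If $C$ breaks this coloring, Lemma~\ref{lem:helly} and \eqref{eq:sandwich} give
\[
|C|\ge\sum_sW_s\ge\sum_s\frac{W_s}s\ge\sum_s\left(m_s-2\sqrt{m_s\Lambda}\right)\ge m-2\sqrt{\sigma m\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:points}]
Let $X$ have $rm$ points, where $m=t+E$.

Suppose first that $L=d$. By Lemmas~\ref{lem:rainbow} and~\ref{lem:helly}, some partition cannot be broken with fewer than $m-O(d^{3/2}m^{\alpha_d})$ points. Since $m^{\alpha_d}\le t^{\alpha_d}+\sqrt E$, this exceeds $t$ when $E=\lceil K(d^{3/2}t^{\alpha_d}+d^3)\rceil$ and $K$ is a large absolute constant. Here $E=O(L^2(d+\sqrt d\,t^{\alpha_d}))$.

Now suppose that $L=\log(tdr)<d$. Then $\sqrt t=O(t^{\alpha_d})$, so it suffices to show that $E=\lceil KL^4(d+\sqrt{dt})\rceil$ works for an absolute constant $K\ge3$. We have $\log(drm)=O(L\log K)$ and $\sqrt{dm}\le\sqrt{dt}+\sqrt{dE}\le2E/(\sqrt KL^2)$. The error term in Lemma~\ref{lem:sketch} is then $O(E\log^2K/\sqrt K)$, which is less than $E$ for large $K$.
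\end{proof}

\section{Tolerant partitions of hyperplanes}

Write each hyperplane $H$ as the zero set of $\ell_H(x)=\langle a_H,x\rangle-b_H$, with $\|a_H\|=1$. A vector $v$ \emph{escapes $Y$ from $q$} if
\[
\ell_H(q)\,\langle a_H,v\rangle>0\qquad\text{for all }H\in Y.
\]
Thus $q\notin D(Y)$ exactly when such a vector exists. The set $D(Y)$ grows with $Y$. It contains each member of $Y$, as well as the slab between any two parallel members.

\begin{theorem}[Lopez, Sober\'on 2026 {\cite[Corollary 2]{LS26}}]\label{thm:lift}
The map $\Phi(H)=(a_Ha_H^\top,b_Ha_H)$ is an injection into a vector space of dimension $d'=d(d+3)/2$. For finite families of hyperplanes $Y_1,\dots,Y_r$, if $\bigcap_j\conv\Phi(Y_j)\neq\emptyset$, then $\bigcap_jD(Y_j)\ne\emptyset$.
\end{theorem}

Let $\Rc_\Phi(Z)$ be the family of subsets of $Z$ cut out by preimages of halfspaces under $\Phi$. Its VC dimension is at most $d'+1$. Suppose $C$ breaks a coloring of $X$ whose restriction to $Z\subseteq X$ has discrepancy at most $\Delta$ for $\Rc_\Phi(Z)$. Then $C\cap Z$ breaks the restriction, so Theorem~\ref{thm:lift} and Lemma~\ref{lem:helly} give
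\begin{equation}\label{eq:rough}
|C\cap Z|\ge|Z|/r-(d'+1)\Delta .
\end{equation}
We will use \eqref{eq:rough} only when there is a margin linear in $t$, so its error term does not reach the final bound.

\subsection{Two parts, and large parallel classes}

Consider a sequence of length $\lambda$ that alternates between two colors. To destroy all its alternating subsequences of length three, we must delete at least
\begin{equation}\label{eq:line}
\lfloor(\lambda-1)/2\rfloor
\end{equation}
terms. Indeed, at most one of the $\lambda-1$ pairs of consecutive terms can remain intact, and each deletion affects at most two such pairs.

\begin{lemma}\label{lem:twoparts}
We have $\Nhyp(t,d,2)\le2t+3$.
\end{lemma}

\begin{proof}
List $2t+3$ hyperplanes so that each parallel class appears in its geometric order, and color them alternately. By \eqref{eq:line}, an alternating triple survives any $t$ deletions. Its middle member either meets one of the other two or lies in the slab between them.
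\end{proof}

\begin{lemma}\label{lem:parallel}
Let $0<\eta\le1$ and $r\ge3$, and let $t$ be sufficiently large in terms of $d$ and $\eta$. If a family $X$ of at least $r(t+2)-1$ hyperplanes has a parallel class $P$ with $|P|\ge\eta rt$, then it has an $r$-partition with tolerance $t$.
\end{lemma}

\begin{proof}
By discarding hyperplanes, first from outside $P$, assume $|X|=r(t+2)-1$. Write $|P|=rm-1+s$ with $0\le s<r$, so $m\ge\eta t-1$. Color $P$ in its geometric order by $m-1$ repetitions of $1,\dots,r$, followed by $1,\dots,r-1$, followed by $1,\dots,s$. If $Z=X\setminus P$ is nonempty, it has $r(t+1-m)+(r-s)$ members. Give $r-s$ of them the colors $s+1,\dots,r$. Color the rest by Lemma~\ref{lem:rainbow} for $\Rc_\Phi$, using $t+1-m$ blocks of size $r$. Then $|X_r|=t+1$ and $|X_j|=t+2$ for $j<r$. Put $P_j=P\cap X_j$ and $Z_j=Z\cap X_j$.

Suppose $C$ breaks the coloring. Let $S_j$ be the possibly empty closed slab spanned by $P_j\setminus C$. Form a graph on $[r]$ by joining $i$ and $j$ when $S_i\cap S_j=\emptyset$. By Helly's theorem on the line, it has an edge. For an edge $ij$ with $i,j<r$, the colors in $P_i\cup P_j$ alternate, so \eqref{eq:line} gives $|C\cap(P_i\cup P_j)|\ge|P_i|-1\ge m-1$. For an edge $ir$, there is an alternating subsequence of length $2m-1$, so $|C\cap(P_i\cup P_r)|\ge m-1=|P_r|$.

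If the graph contains a triangle or two disjoint edges, then $|C\cap P|\ge\frac32(m-1)$. By \eqref{eq:rough},
\[
|C|\ge\tfrac32(m-1)+(t+1-m)-O_d(\sqrt t)>t .
\]
Otherwise its edges form a star. Let $i$ be a center, with $i=r$ if possible. The slabs $S_j$ with $j\ne i$ intersect pairwise, and there are at least two of them. They therefore contain a common hyperplane parallel to $P$. Every member of $Z$ meets this hyperplane, so $Z_i\subseteq C$. If $i=r$, then $|C|\ge|Z_r|+|P_r|=t+1$. If $i\ne r$, there is an edge $ij$ with $j\ne r$, and $|C|\ge|Z_i|+|P_i|-1=t+1$.
\end{proof}

\subsection{Cyclic systems}

If there is no large parallel class, we find a large subfamily that resembles a cyclic arrangement. We use the following extension of the same-type lemma of B\'ar\'any and Valtr \cite{BV98}.

\begin{theorem}[Fox, Gromov, Lafforgue, Naor, Pach 2012 \cite{FGLNP12}; see {\cite[Theorem 1.1]{FPS16}}]\label{thm:sametype}
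For every real polynomial $F$ on $(\rr^s)^h$ there is $c>0$ such that any finite sets $P_1,\dots,P_h\subset\rr^s$ have subsets $P_i'$, with $|P_i'|\ge c|P_i|$, on whose product $\sgn F\in\{-1,0,1\}$ is constant.
\end{theorem}

Given disjoint families $A_1,A_2,\dots$, a sequence of hyperplanes is \emph{increasing} if its terms come from families with strictly increasing indices. For a finite set $J$ of integers and $i\notin J$, put
\[
\eps_J(i)=(-1)^{|\{j\in J\,:\,j<i\}|}.
\]

\begin{definition}
Disjoint nonempty families $A_1,\dots,A_{M'}$ of hyperplanes, with a choice of sign for each $\ell_H$, form a \emph{cyclic system} if the following hold for some $2\le k\le d$.
\begin{enumerate}
\item[(i)] All their normals lie in an oriented $k$-dimensional subspace $W$, and the determinant in $W$ of the normals of any increasing $k$-tuple is positive.
\item[(ii)] If $|J|=k$ and $q$ lies on a member of $A_j$ for each $j\in J$, then $\eps_J(i)\ell_H(q)\ge0$ for all $i\notin J$ and $H\in A_i$.
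\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cyclic}
For $d\ge2$ and $M'\ge d+2$ there is $0<\eta<1$ such that every family of $n$ hyperplanes in $\rr^d$ contains either a parallel class of size at least $\eta n$, or a cyclic system $A_1,\dots,A_{M'}$ with $|A_i|\ge\eta n$ for all $i$.
\end{lemma}

\begin{proof}
Take $M''$ large in terms of $d$ and $M'$. We may assume that all parallel classes have fewer than $n/(2M'')$ members. Greedily merge classes to obtain $M''$ disjoint groups of size at least $n/(2M'')$. Identify $\ell_H$ with the row $(-b_H,a_H)\in\rr^{d+1}$. For each $h\le d+1$, each choice of $h$ groups, and each choice of $h$ columns, apply Theorem~\ref{thm:sametype} to the corresponding $h\times h$ minor. In total this shrinks the groups by a factor depending only on $d$ and $M'$. By Ramsey's theorem we can keep $M'$ groups $A_1,\dots,A_{M'}$ such that, for increasing rows, the sign of each minor depends only on its columns.

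Let $k$ be the largest order of a nonzero minor that avoids the first column. Hyperplanes from different groups are not parallel, so $k\ge2$. Any $k$ normals from different groups are independent, and any $k+1$ are dependent. Hence the normals of one transversal span a $k$-dimensional space $W$. Every other normal is a combination of $k$ of these, so it is also in $W$. The $k$ columns of our minor give coordinates on $W$, and (i) holds up to the choice of orientation.

Suppose $q$ lies on an increasing sequence $G_1,\dots,G_k$ with index set $J$, and let $H\in A_i$ with $i\notin J$. The function $\ell_H-\ell_H(q)$ is a linear combination of the $\ell_{G_s}$. Using the first column and the $k$ chosen columns, we obtain
\[
\det(\ell_H,\ell_{G_1},\dots,\ell_{G_k})=\ell_H(q)\det(a_{G_1},\dots,a_{G_k}).
\]
Sorting the rows shows that $\sgn\ell_H(q)=\sigma\eps_J(i)$ for a constant $\sigma\in\{-1,0,1\}$. If $\sigma=-1$, replace every $\ell_H$ by $-\ell_H$. Then orient $W$ so that (i) holds.
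\end{proof}

By (i) and Cramer's rule, each increasing sequence $H_0,\dots,H_k$ satisfies a relation
\begin{equation}\label{eq:cramer}
\sum_{s=0}^k(-1)^s\lambda_sa_{H_s}=0\qquad\text{with all }\lambda_s>0 .
\end{equation}
It follows that
\begin{equation}\label{eq:alt}
(-1)^s\ell_{H_s}(q)\ge0\text{ for all }s\quad\Longrightarrow\quad q\in D(\{H_0,\dots,H_k\}),
\end{equation}
because an escaping vector would have positive inner product with every term of \eqref{eq:cramer}. In particular, a point $q$ as in (ii) lies in $D(Y)$ whenever $Y$ has a member in each of the $k+1$ intervals of indices into which $J$ cuts $[M']$.

From now on $M\ge2d+3$ is odd, $M_0=2d(d+1)$, and $M'=M_0+M+1$. Given a cyclic system, write $B_i=A_{M_0+i}$ for $i\in[M]$. Properties (i) and (ii) also hold for $B_1,\dots,B_M$ with their own indices. A family of hyperplanes is \emph{full} if it has a member in every $B_i$.

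\begin{lemma}\label{lem:stability}
Let $Y_1,\dots,Y_r$ be families of hyperplanes with $\bigcap_jD(Y_j)=\emptyset$, where $r\ge2$. Suppose each $A_i$ is disjoint from at most one $Y_j$. Then there is $o\in[r]$ such that $Y_j$ is full for all $j\ne o$.
\end{lemma}

\begin{proof}
Take a point as in (ii) with $J=\{2k,4k,\dots,2k^2\}$. It lies outside some $D(Y_o)$. By \eqref{eq:alt}, $Y_o$ is disjoint from $2k-1$ consecutive groups $A_{b+1},\dots,A_{b+2k-1}$ with $b+2k-1<M_0$. Every other $Y_j$ has a member in each of these groups.

It suffices to show that $Y_o$ is disjoint from all the $B_i$. Suppose that $H\in Y_o\cap B_i$. Choose $o'\ne o$ so that $Y_j\cap A_{M'}\ne\emptyset$ for all $j\ne o,o'$. Let $q$ lie on $H$ and on members of $Y_{o'}$ from $A_{b+2},A_{b+4},\dots,A_{b+2k-2}$. As $k\ge2$, we have $q\in D(Y_o)\cap D(Y_{o'})$. Every remaining $Y_j$ has members in $A_{b+1},A_{b+3},\dots,A_{b+2k-1}$ and in $A_{M'}$. So $q\in D(Y_j)$ by (ii) and \eqref{eq:alt}, which is a contradiction.
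\end{proof}

\subsection{Chains}

Let $\Omega$ be the intersection of $D(T)$ over all full families $T$. It is enough to intersect over transversals of $B_1,\dots,B_M$, so $\Omega+W^\perp=\Omega$. Also, $\Omega\ne\emptyset$ by (ii) and \eqref{eq:alt} with $J=\{2,4,\dots,2k\}$. A hyperplane is \emph{central} if it meets $\Omega$. The normal of a noncentral hyperplane must lie in $W$.

We will arrange the noncentral hyperplanes into a bounded number of sequences, each of which behaves like one end of a set of points on a line.

\begin{definition}
A \emph{chain} is a possibly empty finite sequence of hyperplanes $H_1,H_2,\dots$ with \emph{marked points} $q_i\in H_i$ such that $q_i\in D(T\cup\{H_u\})$ for all $u\le i$ and all full $T$.
\end{definition}

Call $I$ \emph{admissible} if it is a set of $k-1$ even integers in $[4,M-3]$. Let $U_I$ be the set of $v\in W$ such that, for every integer $i\in[3,M-2]\setminus I$, some $H\in B_i$ satisfies $\eps_I(i)\langle a_H,v\rangle>0$. We call this $H$ a \emph{witness} for $v$ in $B_i$. We say that $I$ \emph{suits} a hyperplane $H$ if $\langle a_H,\cdot\rangle$ has a constant nonzero sign on $U_I$.

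\begin{lemma}\label{lem:suit}
For all $d,h$ there is an integer $\mu(d,h)$ such that, if $M\ge\mu(d,h)+3$, any family of at most $h$ noncentral hyperplanes is suited by a single admissible set $I\subseteq[\mu(d,h)]$.
\end{lemma}

\begin{proof}
For each $j\in[M]$ divisible by $4$, fix the normal $a_j$ of a member of $B_j$. If $\mu(d,h)$ is large, Ramsey's theorem gives such indices $j_1<\dots<j_{2k-2}\le\mu(d,h)$ with the following property. For the normal $a$ of each given hyperplane, the sign of
\begin{equation}\label{eq:ramsey}
\det(a,a_{j_{s_1}},\dots,a_{j_{s_{k-1}}})
\end{equation}
is the same for all $s_1<\dots<s_{k-1}$. This sign is not zero, since $a\ne0$, $2k-2\ge k$, and $a_{j_1},\dots,a_{j_k}$ is a basis of $W$. Put $I=\{j_{2s-1}+2:s\in[k-1]\}$, and let $v\in U_I$.

We claim that $\eps_I(j)\langle a_j,v\rangle>0$ for $j=j_1,\dots,j_{2k-2}$. Suppose not. The set $I$ cuts $[3,M-2]$ into $k$ nonempty intervals, one of which contains $j-1,j,j+1$. Take $a_j$, the normals of witnesses in $B_{j-1}$ and $B_{j+1}$, and the normal of one witness in each of the other intervals. In increasing order, the inner products of these $k+2$ vectors with $v$ alternate weakly in sign, and at most one is zero. The first $k+1$ of them contradict \eqref{eq:cramer}.

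By the claim, some positive combination $u_s$ of $a_{j_{2s-1}}$ and $a_{j_{2s}}$ is orthogonal to $v$. The linear function $\varphi(a)=\det(a,u_1,\dots,u_{k-1})$ on $W$ is a positive combination of functions of the form \eqref{eq:ramsey}. By (i), it is positive on the normals of $B_3$. In particular the $u_s$ are independent, so $\langle\cdot,v\rangle$ is a multiple of $\varphi$. The witness in $B_3$ shows that it is a positive multiple. Hence, for each given normal $a$, the sign of $\langle a,v\rangle$ is the sign of \eqref{eq:ramsey}.
\end{proof}

\begin{lemma}\label{lem:chains}
Let $I$ be admissible, let $G\in B_{\min I}$, and let $S$ be a finite family of noncentral hyperplanes suited by $I$. Then $G$ is central, and $S$ can be partitioned into two chains whose marked points lie on $G$.
\end{lemma}

\begin{proof}
Write $I=\{i_1<\dots<i_{k-1}\}$, and put $i_0=2$ and $i_k=M-1$. Choose $G_s\in B_{i_s}$ for $0\le s\le k$, with $G_1=G$. Let $p_s$ be the point of $W$ that lies on all $G_u$ with $u\ne s$.

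Fix $s<k$ and omit $i_s+1$ from the list $1,i_0+1,\dots,i_k+1$. Any increasing sequence with the remaining $k+1$ indices satisfies the hypothesis of \eqref{eq:alt} at both $p_s$ and $p_{s+1}$, by (ii). It then does so on the segment between them. Thus the polygonal path $p_0p_1\cdots p_k$ lies in $\Omega$. Since $p_0\in G$, the hyperplane $G$ is central. Moreover, no member of $S$ meets the path, so none meets the segment $[p_0,p_k]$.

The line $W\cap G_1\cap\dots\cap G_{k-1}$ contains $p_0$ and $p_k$. Its direction is the vector $w\in W$ defined by $\langle a,w\rangle=\det(a,a_{G_1},\dots,a_{G_{k-1}})$. By (i), $\eps_I(i)\langle a_H,w\rangle>0$ for all $i\notin I$ and $H\in B_i$. In particular $w\in U_I$, so each member of $S$ crosses the line at a single point. This point is on one of the rays $p_0+\rr_{\ge0}w$ and $p_k-\rr_{\ge0}w$. Assign each member of $S$ to a ray that it crosses.

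List the members assigned to the first ray as $H_1,H_2,\dots$, from farthest to nearest to $p_0$, breaking ties arbitrarily. Mark their crossing points $q_1,q_2,\dots$. Property (ii) for $J=I\cup\{M-1\}$ shows that $\eps_I(j)\ell_H\ge0$ at $p_0$, and hence on the whole ray, for all $j\in[3,M-2]\setminus I$ and $H\in B_j$. So if $v$ escapes a full family from $q_i$, its orthogonal projection to $W$ lies in $U_I$. For $u\le i$ we have $q_u=q_i+\tau w$ with $\tau\ge0$. Since $I$ suits $H_u$,
\[
\ell_{H_u}(q_i)\langle a_{H_u},v\rangle=-\tau\langle a_{H_u},w\rangle\langle a_{H_u},v\rangle\le0 .
\]
Thus $v$ does not escape $H_u$, and we have a chain. On the second ray, property (ii) for $J=\{2\}\cup I$ gives $\eps_I(j)\ell_H\le0$. The same argument applies with $-w$ and $-U_I$.
\end{proof}

\subsection{The partitions}

We can now prove the upper bounds in Theorem~\ref{thm:hyperplanes}. Put $p=2^{\mu(d,1)+1}$, which depends only on $d$.

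\begin{theorem}\label{thm:hyp-upper}
Let $d\ge2$ and $r\ge3$.
\begin{enumerate}
\item[(a)] If $t$ is large in terms of $d$, then $\Nhyp(t,d,r)\le r(t+2p+2)$.
\item[(b)] If $t$ is large in terms of $d$ and $r$, then $\Nhyp(t,d,r)\le r(t+3)-4$.
\end{enumerate}
\end{theorem}

Since $\Nhyp$ is nondecreasing in $t$, part (a) and Lemma~\ref{lem:twoparts} give $\Nhyp(t,d,r)\le rt+O_d(r)$ for all $t$ and $r$.

\begin{proof}
Let $X$ have $n$ hyperplanes, where $n$ is the claimed bound. In both cases $n\ge r(t+2)-1$. For (a), fix $M=M(d)$ so that Lemma~\ref{lem:suit} applies with $h=1$. For (b), fix $M=M(d,r)$ so that it also applies with $h=6pr$. By Lemmas~\ref{lem:parallel} and~\ref{lem:cyclic}, we may assume that $X$ contains a cyclic system with $|A_i|\ge\eta n$, where $\eta=\eta(d,M)>0$.

By Lemmas~\ref{lem:suit} and~\ref{lem:chains}, the noncentral members of $X$ can be partitioned into at most $p$ chains. We call these the \emph{basic} chains. Cut each of them, from its beginning, into consecutive blocks of size $r$ and possibly one shorter final block. Do the same with the central members of $X$, listed in any order. Let $\Rc$ consist of the sets $A_i$ and $R\setminus A_i$, for $i\in[M']$ and $R\in\Rc_\Phi(X)$. Its VC dimension is bounded in terms of $d$ and $M$. Lemma~\ref{lem:rainbow} gives a coloring with rainbow blocks and discrepancy $O_{d,M}(\sqrt t)$ for $\Rc$. At most $p+1$ blocks are short, so each color class has size within $p+1$ of $n/r$.

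\smallskip
\noindent\textit{Reduction to one color.}
Consider any coloring of $X$ with discrepancy $\Delta<\eta t/(d'+3)$ for $\Rc$. Suppose it is broken by a set $C$ with $|C|\le t$, and put $Y_j=X_j\setminus C$. If some $A_i$ were disjoint from two of the $Y_j$, then \eqref{eq:rough} with $Z=X\setminus A_i$ would give
\[
|C|\ge2\left(\frac{|A_i|}r-\Delta\right)+\frac{n-|A_i|}r-(d'+1)\Delta\ge t+\eta t-(d'+3)\Delta>t .
\]
So Lemma~\ref{lem:stability} gives a color $o$ such that $Y_j$ is full for all $j\ne o$. The hulls of these families contain $\Omega$, and therefore \emph{$Y_o$ has no central member}. We also obtain the following property.
\begin{enumerate}
\item[$(*)$] If $H_1,H_2,\dots$ is a chain and $H_i\in Y_o$, then some $Y_j$ with $j\ne o$ contains none of $H_1,\dots,H_i$.
\end{enumerate}
Otherwise the marked point $q_i$ would lie in all the hulls.

\smallskip
\noindent\textit{Proof of (a).}
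For large $t$ the reduction applies to our coloring. Suppose it is broken by $C$ with $|C|\le t$. If a basic chain has $y\ge1$ members of $Y_o$, the last of them comes after at least $y-1$ complete blocks. By $(*)$, the chain has at least $y-1$ members of $C\setminus X_o$. Adding over the basic chains gives
\[
|C|\ge(|X_o|-|Y_o|)+(|Y_o|-p)\ge n/r-2p-1=t+1,
\]
a contradiction.

\smallskip
\noindent\textit{The coloring for (b).}
The argument above loses one hyperplane for each basic chain. To reduce this loss, we merge the beginnings of the basic chains into two chains. Let $S$ be the union of the first six blocks of each basic chain, taking the whole chain if it is shorter. Then $|S|\le6pr$, so some admissible $I$ suits all of $S$. Put $B=B_{\min I}$. By Lemma~\ref{lem:chains}, every $G\in B$ is central and gives a partition of $S$ into two chains with marked points on $G$.

There are $O_{d,r}(1)$ ways to split $S$ into two sequences, while $|B|\ge\eta n$. For large $t$, we can therefore find $Q\subset B$ with $|Q|=r(|S|+p)$ whose members all give the same two sequences $F_+$ and $F_-$. Only the marked points depend on $G\in Q$. Call a hyperplane \emph{outer} if it is among the first $r-2$ terms of $F_+$ or of $F_-$. At least $n-2(r-2)=r(t+1)$ hyperplanes are not outer. We modify the coloring in three steps.
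\begin{enumerate}
\item Cut $F_+$ and $F_-$ into blocks as before. Recolor $S$ so that both these blocks and the blocks of the basic chains are rainbow. This is possible by K\H onig's edge-coloring theorem, since the members of $S$ are the edges of a bipartite multigraph of maximum degree at most $r$ on the two kinds of blocks.
\item Recolor $Q$ so that it has $|S|+p$ members of each color.
\item Recolor members of $B\setminus Q$ so that every color has at least $t+1$ hyperplanes that are not outer. Before this step each color has $t+O_{d,r}(1)$ such hyperplanes, so $O_{d,r}(1)$ changes suffice. They are available because every color occurs at least $\eta t/2$ times in $B\setminus Q$.
\end{enumerate}
We have recolored $O_{d,r}(1)$ hyperplanes, so the reduction still applies when $t$ is large.

\smallskip
\noindent\textit{Proof of (b).}
Suppose the new coloring is broken by $C$ with $|C|\le t$, and take $o$ as in the reduction. Put $C'=C\setminus X_o$, $y=|Y_o\cap S|$, and $y'=|Y_o\setminus S|$. Let $e$ be the number of outer members of $Y_o$. By step (3), $|C\cap X_o|\ge t+1-(y+y'-e)$. To reach a contradiction, it is enough to show that
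\begin{equation}\label{eq:goal}
|C'|\ge y+y'-e .
\end{equation}

Let $b\le p$ be the number of basic chains with a member in $Y_o\setminus S$. If such a chain has $z$ of these members, the last of them comes after six complete blocks in $S$ and at least $z-1$ complete blocks outside $S$. By $(*)$, the set $C'$ has at least $y'-b$ noncentral members outside $S$, and
\begin{equation}\label{eq:six}
|C'\cap S|\ge6b .
\end{equation}
Thus \eqref{eq:goal} will follow from
\begin{equation}\label{eq:goal2}
|C'\cap(S\cup Q)|\ge y-e+b .
\end{equation}
If $Y_j\cap Q=\emptyset$ for some $j\ne o$, then \eqref{eq:goal2} holds by step (2). Assume from now on that this is not the case.

Let $F=(H_1,H_2,\dots)$ be one of $F_\pm$. Suppose it has $y_F\ge1$ members of $Y_o$, of which $e_F$ are outer and $H_i$ is the last. We claim that at least \emph{two} families $Y_j$ with $j\ne o$ contain none of $H_1,\dots,H_i$. By $(*)$ there is one, say $Y_j$. If it is the only one, choose $G\in Y_j\cap Q$ and use the marked points of $F$ that lie on $G$. The point $q_i\in H_i\cap G$ belongs to $D(Y_o)$ and $D(Y_j)$, and it belongs to all other hulls by the definition of a chain. This contradiction proves the claim.

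The claim gives $|C'\cap F|\ge2(y_F-1)$. It also gives $|C'\cap F|\ge y_F-e_F$. This follows from the previous inequality unless $y_F=1$ and $e_F=0$. In that case $i\ge r-1$, so $H_1,\dots,H_i$ use at least $r-1$ colors. One of the two colors in the claim occurs among them, and so $|C'\cap F|\ge1$.

Both inequalities are trivial when $y_F=0$. Adding them for $F_+$ and $F_-$, we get
\[
|C'\cap S|\ge y-e\qquad\text{and}\qquad|C'\cap S|\ge2y-4 .
\]
If $b=0$, the first of these gives \eqref{eq:goal2}. If $b\ge1$, averaging the second with \eqref{eq:six} gives $|C'\cap S|\ge y+3b-2\ge y+b$. This proves \eqref{eq:goal2} and the theorem.
\end{proof}

\section{Lower bounds}

We begin with hyperplanes. The regression hull of a parallel family is the slab it spans. Hence $\Nhyp(t,d,r)\ge\Npt(t,1,r)=r(t+2)-1$ by \cite{MS14}, which completes the proof of Theorem~\ref{thm:hyperplanes}(a). The next lemma completes part (b).

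\begin{lemma}
For $d\ge2$ and $r\ge3$, we have $\Nhyp(t,d,r)\ge r(t+3)-4$.
\end{lemma}

\begin{proof}
Let $n=r(t+3)-5$, and let $H_i=\{x\in\rr^d:i^2+x_1i+x_2=0\}$ for $i\in[n]$. Identify a point $q$ with the polynomial $q(z)=z^2+q_1z+q_2$ and a vector $v$ with $v(z)=v_1z+v_2$. Then $v$ escapes $Y$ from $q$ exactly when $q(i)v(i)>0$ for all $H_i\in Y$.

There are $r(t+1)-1$ indices with $r-1\le i\le n-r+2$. In any partition, some part has at most $t$ hyperplanes with these indices. Delete them, and let $q$ be in the regression hull of what remains of that part. Since the constant polynomial $v=1$ does not escape, $q(i)\le0$ for some $i\le r-2$ or $i\ge n-r+3$. Thus $q$ has real roots $u\le i\le u'$.

If $i\le r-2$, take $v(z)=z-u'$. Then $q(z)v(z)\le0$ only if $z\le u$ or $z=u'$. If $i\ge n-r+3$, take $v(z)=u-z$. Then $q(z)v(z)\le0$ only if $z\ge u'$ or $z=u$. In either case $v$ escapes all but at most $r-1$ hyperplanes, so $q$ lies outside the hull of some part.
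\end{proof}

For points, the lower bound in \cite{LS26} applies a theorem of Chazelle, Matou\v sek, and Sharir \cite{CMS95} to two of the parts. To gain a factor of $r$, we instead compare the smallest part with the average of all the parts. We use a version of Alexander's $L_2$ method \cite{Ale90} that keeps track of the dimension.

\begin{lemma}\label{lem:lower}
There is an absolute constant $c>0$ such that, for all $m\ge1$ and $d,r\ge2$, there is a set of $rm$ points in $\rr^d$ each of whose $r$-partitions can be broken with at most $m-cd^{-1/4}m^{\alpha_d}$ points.
\end{lemma}

\begin{proof}
For $x,y$ in the unit ball, let $g(x,y)\in[0,1]$ be the cosine of the angle between $(1,x)$ and $(1,y)$. We have
\[
1-g(x,y)^2=\frac{\|x-y\|^2+\|x\|^2\|y\|^2-\langle x,y\rangle^2}{(1+\|x\|^2)(1+\|y\|^2)}\ge\frac{\|x-y\|^2}4 .
\]
Let $k_0=\lceil2\pi d(64m)^{2/d}\rceil=O(dm^{2/d})$. The ball contains a cube of volume $(4/d)^{d/2}$, so for a uniformly random point $y$ in the ball,
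\[
\mathbb E\,g(x,y)^{k_0}\le(d/4)^{d/2}\int_{\rr^d}e^{-k_0\|z\|^2/8}\,dz=\left(\frac{2\pi d}{k_0}\right)^{d/2}\le\frac1{64m}.
\]
Hence there are $2rm$ distinct points for which the sum of $g(x,y)^{k_0}$ over ordered pairs $x\ne y$ is at most $r^2m/16$. We can keep a set $X$ of $rm$ of them such that
\begin{equation}\label{eq:rows}
\sum_{y\in X\setminus\{x\}}g(x,y)^k\le\frac r{16}\qquad\text{for all }x\in X\text{ and }k\ge k_0 .
\end{equation}

Take any partition of $X$, let $X_1$ be a smallest part, and let $m-\delta$ be the least size of a set that breaks it. Then $m-\delta\le|X_1|\le m$. Put $\nu(x)=\mathbf 1_{X_1}(x)-1/r$ and $\nu(G)=\sum_{x\in X\cap G}\nu(x)$. For any open or closed halfspace $G$, some $j$ satisfies $|X_j\setminus G|\le|X\setminus G|/r$. The set $(X_1\cap G)\cup(X_j\setminus G)$ breaks the partition, even if $j=1$, and has at most $m+\nu(G)$ points. Thus $\nu(G)\ge-\delta$. Since $\nu(G)+\nu(G^c)\le0$, it follows that $|\nu(G)-\nu(G^c)|\le2\delta$.

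Now let $G=\{x:\langle w,(1,x)\rangle\ge0\}$, where $w$ is a standard Gaussian vector. It separates $x$ from $y$ with probability $\arccos(g(x,y))/\pi$. Therefore
\[
4\delta^2\ge\mathbb E\left(\nu(G)-\nu(G^c)\right)^2=\sum_{x,y\in X}\nu(x)\nu(y)\frac2\pi\arcsin g(x,y)=\sum_{k\text{ odd}}\gamma_kQ_k,
\]
where $Q_k=\sum_{x,y}\nu(x)\nu(y)g(x,y)^k$ and the positive numbers $\gamma_k=\Theta(k^{-3/2})$ are the Taylor coefficients of $\frac2\pi\arcsin$. Each $Q_k$ is nonnegative, as entrywise powers of a Gram matrix are positive semidefinite. A product $\nu(x)\nu(y)$ is negative only if exactly one of the two points is in $X_1$, and then it is at least $-1/r$. For $k\ge k_0$, the diagonal terms and \eqref{eq:rows} give
\[
Q_k\ge\frac{|X_1|}4-\frac{2|X_1|}r\cdot\frac r{16}\ge\frac{m-\delta}8 .
\]
So $\delta^2\ge c'(m-\delta)k_0^{-1/2}$ for an absolute constant $c'>0$. Either $\delta\ge m/2$ or $\delta^2\ge c'mk_0^{-1/2}/2$, and the lemma follows in both cases.
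\end{proof}

In high dimension we take a join of several of these examples.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:points}]
Fix $r$ and put $E(t,d)=\Npt(t,d,r)-1-rt$. Below, $c$ denotes a positive absolute constant that may change from line to line. Lemma~\ref{lem:lower} with $m=t+\lfloor cd^{-1/4}t^{\alpha_d}\rfloor$ gives $E(t,d)\ge r\lfloor cd^{-1/4}t^{\alpha_d}\rfloor$. The bound $\Npt(t,d,r)\ge rt+rd/2$ from \cite{Sob15} gives $E(t,d)\ge r/2$. Together they show that
\begin{equation}\label{eq:block}
E(t,d)\ge c\,r\,d^{-1/4}t^{\alpha_d}\qquad\text{for all }t\ge1,\ d\ge2 .
\end{equation}

If $t\le d$, the bound from \cite{Sob15} already proves the theorem, so assume $t>d$. Let $s=\lceil L\rceil\in[2,d]$ and $h=\lfloor(d+1)/(s+1)\rfloor\ge d/(4s)$. Write $t=t_1+\dots+t_h$ with integers $t_i\ge t/(2h)$. Choose sets $X^i\subset\rr^s$ of $rt_i+E(t_i,s)$ points that have no $r$-partition with tolerance $t_i$. Place the vectors $(1,x)$, for $x\in X^i$, in the $i$-th summand of $(\rr^{s+1})^h$. The resulting set lies in an affine space of dimension $h(s+1)-1\le d$.

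Given a partition of this set, delete at most $t_i$ points from each $X^i$ to break the partition induced on it. A point common to the remaining convex hulls would have positive first coordinate in some summand. After rescaling, its component in that summand would be a common point for the induced partition, which is impossible. Hence $E(t,d)\ge\sum_iE(t_i,s)$.

Either $s=d$ or $s\ge\log t$, so $t^{-1/(2s)}\ge e^{-1/2}t^{-1/(2d)}$. By \eqref{eq:block},
\[
E(t,d)\ge c\,r\,h\,s^{-1/4}\sqrt{t/h}\;t^{-1/(2s)}\ge c\,r\,L^{-3/4}\sqrt d\;t^{\alpha_d}.
\]
Averaging with $\Npt(t,d,r)-rt\ge rd/2$ completes the proof.
\end{proof}

\end{document}
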